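\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}

\begin{document}

\title{Rigorous bounds on the critical interaction strength\\ of Rabi coupled fermions in the BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a three-dimensional Rabi coupled Fermi gas with attractive contact interaction, making no approximation on the many-body state. We prove that, below an explicit interaction strength, the exact ground state is the normal, fully polarized Fermi sea. The critical strength at which this phase ends is enclosed between two explicit functions of the Rabi frequency, which agree to leading order in the BCS limit and within $4\%$ in the BEC limit. At unitarity the critical Rabi frequency lies between $1.21$ and $2^{2/3}$ Fermi frequencies. The same method bounds the equation of state from below and shows that the Bertsch parameter exceeds $1/5$.
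\end{abstract}

\maketitle

\section{Introduction}

Ultracold fermionic atoms can be tuned from a Bardeen--Cooper--Schrieffer (BCS) superfluid to a Bose--Einstein condensate (BEC) of dimers~\cite{giorgini}, and their hyperfine states can be coupled coherently by external fields~\cite{soc}. Dell'Anna, De Bettin and Salasnich~\cite{source} studied this crossover with a resonant Rabi coupling of frequency $\omega_R$. They found that the gas is normal at zero temperature below a critical interaction strength, which they located by equating $\omega_R$ to the mean field gap.

A spin rotation turns the Rabi coupling into a Zeeman field, and for that problem more refined results exist. Its phase diagram has been computed with mean field~\cite{sheehy,parish}, fixed-node Monte Carlo~\cite{pilati} and Luttinger--Ward~\cite{frank} methods. The energy of a single flipped spin, the Fermi polaron, is known from trial states~\cite{chevy,combescot} and, with high precision, from diagrammatic Monte Carlo~\cite{diagmc}. Such calculations can show that the polarized normal state is unstable. They cannot prove that it is the ground state, because this requires a lower bound on the energy of every competitor, with any number of flipped spins. The distinction matters: in part of the crossover, phase separation preempts the single-spin instability~\cite{pilati}.

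Two lower bounds are closest to our problem. For one impurity, Moser and Seiringer~\cite{ms17,ms19} proved that the energy of a Fermi gas is lowered by an amount bounded independently of the volume. Their constant is not explicit and, as they remark, their correction does not vanish at weak coupling. For arbitrary populations $N_+$ and $N_-$ of equal mass $m$, Goto~\cite{goto} has very recently proved, by spin-reflection positivity, that
\beq
E\ge
\begin{cases}
0, & 1/a_F\le 0,\\[1mm]
-2E_B\dfrac{N_+N_-}{N_++N_-}, & 1/a_F>0,
\end{cases}
\label{goto}
\eeq
where $a_F$ is the scattering length and $E_B=1/(ma_F^2)$. This settles the stability of the gas. As noted in Ref.~\cite{goto}, however, it does not retain the energy of the Fermi sea, so it cannot identify the ground state at finite density.

The aim of the present work is a lower bound that keeps the exact energy of the Fermi sea, holds for any number of flipped spins and has explicit constants. To our knowledge it gives the first proof that the normal polarized phase exists at every scattering length, and the first two-sided bounds on its boundary. In Section II we define the model. In Section III we recall the mean field criterion and obtain a variational energy for the BEC regime. In Section IV we derive an exact inequality that replaces the gap equation, and use it to bound the critical strength and the equation of state.

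\section{The model}

We set $\hbar=1$ and regularize the contact interaction in the standard way~\cite{werner}, on a periodic cubic lattice with spacing $\ell$, volume $V=L^3$ and $L/\ell$ odd. Momenta belong to $(2\pi/L)\mathbb{Z}^3$ and to the Brillouin zone ${\cal B}=[-\pi/\ell,\pi/\ell]^3$, where $\epsilon_\bp=p^2/(2m)$. The Hamiltonian of the model of Ref.~\cite{source} is
\begin{align}
\hat H={}&\sum_{\bp,\sigma}\epsilon_\bp\,\hat c^\dagger_{\bp\sigma}\hat c_{\bp\sigma}-g\hat D\nonumber\\
&+\omega_R\sum_\bp\big(\hat c^\dagger_{\bp\uparrow}\hat c_{\bp\downarrow}+\hat c^\dagger_{\bp\downarrow}\hat c_{\bp\uparrow}\big),
\end{align}
with $\hat D=\ell^3\sum_\br\hat P^\dagger(\br)\hat P(\br)$ and the pair field
\beq
\hat P(\br)=\frac1V\sum_{\bp,\bq}e^{i(\bp+\bq)\cdot\br}\,\hat c_{\bq\downarrow}\hat c_{\bp\uparrow}.
\label{pair}
\eeq
The coupling $g$, which is positive for small $\ell$, is fixed by
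\beq
\frac1g=-\frac{m}{4\pi a_F}+\int_{\cal B}\frac{d^3p}{(2\pi)^3}\frac{m}{p^2}.
\label{g}
\eeq

We introduce the dressed modes $\hat c_{\bp\pm}=(\hat c_{\bp\uparrow}\mp\hat c_{\bp\downarrow})/\sqrt2$, with number operators $\hat N_\pm$ and $\hat N=\hat N_++\hat N_-$. The pair field is a spin singlet, so Eq.~(\ref{pair}) also holds with $\uparrow,\downarrow$ replaced by $+,-$. Therefore
\beq
\hat H=\hat H_0-\omega_R(\hat N_+-\hat N_-),
\label{zeeman}
\eeq
where $\hat H_0$ is the interacting Hamiltonian at $\omega_R=0$. As in Ref.~\cite{source}, only the total density $n$ is prescribed. A ground state is a state, pure or mixed, that minimizes $\langle\hat H\rangle$ at $\langle\hat N\rangle=N$, with $N$ the integer part of $nV$.

We use $k_F=(3\pi^2n)^{1/3}$, $\omega_F=k_F^2/(2m)$, $y=1/(k_Fa_F)$ and $\tilde\omega_R=\omega_R/\omega_F$. The polarization is $\zeta=\langle\hat N_+-\hat N_-\rangle/N$. The fully polarized gas has Fermi frequency $\omega_P=2^{2/3}\omega_F$, and it is convenient to measure the Rabi coupling by
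\beq
\nu=\frac{2\omega_R-\omega_P}{\omega_P}=2^{1/3}\tilde\omega_R-1 .
\label{nu}
\eeq

By ``the limit'' we mean $\ell\to0$ and $L\to\infty$, with no relation imposed between the two. The Appendix shows that, for all the functions $C(p)$ used below, in the limit
\beq
\frac1g-\frac1V\sum_\bp C(p)\to-\frac{m}{4\pi a_F}+\int_0^\infty\!\frac{dp}{2\pi^2}\big[m-p^2C(p)\big].
\label{limit}
\eeq

Filling the $N$ lowest levels with $+$ atoms gives the polarized Fermi sea. It is annihilated by $\hat P(\br)$, so it is an exact eigenstate, with energy $E_{\rm pol}$ independent of $g$. Since $\hat D\ge0$, the ground state energy cannot increase with $y$. There is therefore a critical strength $y_c$ such that the polarized sea is a ground state for $y<y_c$ and is not for $y>y_c$. Bounds on $y_c$, or on other quantities, stated in the limit refer to both the lower and the upper limit.

\section{Mean field approach}

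The criterion of Ref.~\cite{source} is $\Delta_0(y_c)=\omega_R$, with $\Delta_0(y)$ the mean field gap of the undriven gas. For $\nu>0$ the mean field normal state is precisely the polarized sea, so this criterion is an estimate of the quantity just defined. At unitarity it gives $\tilde\omega_R\simeq0.69$. In the BEC regime, where $\Delta_0\simeq\omega_F\sqrt{16y/(3\pi)}$, it gives
\beq
y_c\simeq\frac{3\pi}{16}\,\tilde\omega_R^2 .
\label{old}
\eeq
Minimizing the mean field energy gives instead $\omega_R\simeq E_B/2$ in that regime~\cite{sheehy}, that is $y_c\simeq\sqrt{\tilde\omega_R}$. We will prove that the second scaling is the correct one.

Mean field theory does provide a rigorous upper bound on the energy, which we record for later use. Let $y\ge1$ and take the state $\prod_\bp(u_\bp+v_\bp\hat c^\dagger_{\bp+}\hat c^\dagger_{-\bp,-})|0\rangle$, with $u_\bp^2+v_\bp^2=1$ and $v_\bp/u_\bp=t/(2\epsilon_\bp+E_B)$. The parameter $t>0$ is fixed by $N=2\sum_\bp v_\bp^2$. We use $\langle\hat D\rangle/V\ge(V^{-1}\sum_\bp u_\bp v_\bp)^2$ and the elementary inequality
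\beq
-gz^2\le t^2/g-2tz .
\label{square}
\eeq
Since $(2\epsilon_\bp+E_B)v_\bp^2=tu_\bp v_\bp$, we obtain
\begin{align}
\frac{\langle\hat H\rangle}{V}+\frac{E_BN}{2V}&\le\frac{t^2}{g}-\frac{t^2}{V}\sum_\bp\frac{1-v_\bp^2}{2\epsilon_\bp+E_B}\nonumber\\
&\hspace{-12mm}\le t^2\Big[\frac1g-\frac1V\sum_\bp\frac1{2\epsilon_\bp+E_B}\Big]+\tau\frac{E_BN}{2V},
\end{align}
where $\tau=t^2/E_B^2$. The square bracket tends to zero by Eq.~(\ref{limit}). Moreover $v_\bp^2\ge t^2(1+\tau)^{-1}(2\epsilon_\bp+E_B)^{-2}$, so the number equation gives $\tau/(1+\tau)\le4/(3\pi y^3)$ in the limit. For $y\ge1$ this implies $\tau<y^{-3}$. Hence the ground state energy satisfies
\beq
E/N\le-\tfrac12E_B\,(1-y^{-3}).
\label{bcs}
\eeq

\section{Beyond mean field}

We first bound $y_c$ from above, using a known trial state. We then derive the lower bound, which is the new step.

\subsection{By a trial state}

We use Chevy's state~\cite{chevy} with amplitudes independent of the hole momentum, a simplification also found in Ref.~\cite{combescot}. Let $\mu_+$ be the $N$-th lowest value of $\epsilon_\bp$, counted with multiplicity, and let $W=2\omega_R-\mu_+$. In the limit $\mu_+\to\omega_P$ and $W\to\nu\omega_P$; we assume $\nu>0$. Let $|F\rangle$ have a set $F$ of $N-1$ lowest levels filled with $+$ atoms, and put $n'=(N-1)/V$. We take
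\beq
|\Psi\rangle=\Big[\hat c^\dagger_{{\bf 0}-}+\frac tV\sum_{\bq\in F}{\sum_\bp}'\,\frac{\hat c^\dagger_{\bq-\bp,-}\hat c^\dagger_{\bp+}\hat c_{\bq+}}{2\epsilon_\bp+W}\Big]|F\rangle ,
\eeq
where the prime means $\epsilon_\bp>\mu_+$, and we define $S=V^{-1}\sum_\bp'(2\epsilon_\bp+W)^{-1}$.

Folding $\bq-\bp$ into ${\cal B}$ can only lower its energy, so
\beq
\epsilon_{\bq-\bp}+\epsilon_\bp-\epsilon_\bq\le2\epsilon_\bp-\bp\cdot\bq/m .
\eeq
The last term cancels in the sum over $\bp$. The kinetic and Rabi terms therefore contribute at most $W+n't^2S$ to $\langle\Psi|\hat H-E_{\rm pol}|\Psi\rangle$.

For the interaction we write $\hat D=V^{-1}\sum_\bq\hat B_\bq^\dagger\hat B_\bq$, with $\hat B_\bq=\sum_\bp\hat c_{\bq-\bp,-}\hat c_{\bp+}$. For each $\bq\in F$, the component of $\hat B_\bq|\Psi\rangle$ along $\hat c_{\bq+}|F\rangle$ is $-(1+tS)$. Thus $\langle\Psi|\hat D|\Psi\rangle\ge n'(1+tS)^2$. Using Eq.~(\ref{square}) with $z=1+tS$, and choosing $t=W/n'$, we get
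\beq
\langle\Psi|\hat H-E_{\rm pol}|\Psi\rangle\le\frac{W^2}{n'}\Big[\frac1g-S-\frac{n'}{W}\Big].
\label{chevy}
\eeq
By Eq.~(\ref{limit}) the square bracket tends to $mk_F[y_2(\nu)-y]/(4\pi)$, where
\beq
y_2(\nu)=\frac{2^{7/3}}{\pi}\Big[\frac12-\frac1{3\nu}+\sqrt{\frac\nu8}\,\arctan\sqrt{\frac\nu2}\,\Big].
\label{y2}
\eeq
For $y>y_2(\nu)$ the polarized sea is therefore not a ground state.

\subsection{Gap inequality}

Let $|\Psi\rangle$ now be any normalized vector of Fock space that is an eigenvector of the lattice translations. Then $\langle\hat c^\dagger_{\bp s}\hat c_{\bp's}\rangle=n_{\bp s}\delta_{\bp\bp'}$ for $s=\pm$, and
\beq
\Delta=g\,\|\hat P(\br)\Psi\|
\eeq
does not depend on $\br$. The interaction energy is exactly $-V\Delta^2/g$. Physically $m^2\Delta^2$ is the contact density~\cite{werner}; no broken symmetry is assumed.

For an arbitrary $W>0$ and $x\ge0$ we define
\beq
f_\pm(x)=\sqrt{\Delta^2x+\tfrac14W^2x^2}\mp\tfrac12Wx .
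\label{f}
\eeq
These functions satisfy $f_+f_-=\Delta^2x$ and $f_-=f_++Wx$. We claim that
\beq
\frac{2\Delta^2}{g}\le\frac1V\sum_\bp\big[f_+(n_{\bp+})+f_-(n_{\bp-})\big].
\label{gap}
\eeq
This is trivial for $\Delta=0$. For $\Delta>0$ the proof has three steps.

{\it Step 1: the Pauli principle.} Let $|\chi\rangle$ be the unit vector $(g/\Delta)\hat P({\bf 0})|\Psi\rangle$, and define the square matrix
\beq
M_{\bp\bq}=\langle\chi|\hat c_{\bq-}\hat c_{\bp+}|\Psi\rangle .
\eeq
If $e$ is the column vector with all entries equal to one, then
\beq
\Delta/g=e^\dagger Me/V .
\label{eMe}
\eeq
For any column vectors $u$ and $v$ we have $u^\dagger Mv=\langle\chi|\hat b\hat a|\Psi\rangle$, where $\hat a=\sum_\bp u_\bp^*\hat c_{\bp+}$ and $\hat b=\sum_\bq v_\bq\hat c_{\bq-}$. The relation $\hat b^\dagger\hat b+\hat b\hat b^\dagger=|v|^2$ gives $\|\hat b\|\le|v|$, so
\beq
|u^\dagger Mv|^2\le|v|^2\|\hat a\Psi\|^2=|v|^2\sum_\bp n_{\bp+}|u_\bp|^2 .
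\eeq
Because $\hat b\hat a=-\hat a\hat b$, the same argument gives $|u^\dagger Mv|^2\le|u|^2\sum_\bq n_{\bq-}|v_\bq|^2$. We maximize the first bound over unit vectors $v$ and the second over unit vectors $u$. The result is the pair of matrix inequalities
\beq
MM^\dagger\le{\sf n}_+,\qquad M^\dagger M\le{\sf n}_- ,
\label{pauli}
\eeq
where ${\sf n}_\pm$ are the diagonal matrices with entries $n_{\bp\pm}$.

{\it Step 2: a Schwarz inequality.} Write the singular value decomposition $M=\sum_js_ju_jv_j^\dagger$, with $s_j\ge0$ and orthonormal bases $\{u_j\}$ and $\{v_j\}$. Since $\Delta s_j=[f_+(s_j^2)f_-(s_j^2)]^{1/2}$,
\begin{align}
2\Delta\,e^\dagger Me&\le\sum_j2\Delta s_j\,|u_j^\dagger e|\,|v_j^\dagger e|\nonumber\\
&\le\sum_j\big[f_+(s_j^2)|u_j^\dagger e|^2+f_-(s_j^2)|v_j^\dagger e|^2\big]\nonumber\\
&=e^\dagger\big[f_+(MM^\dagger)+f_-(M^\dagger M)\big]e .
\label{schwarz}
\end{align}
This is a form of the mixed Schwarz inequality of operator theory~\cite{kittaneh}.

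{\it Step 3: monotonicity.} The functions $f_\pm$ are operator monotone~\cite{bhatia}, meaning that $0\le X\le Y$ implies $f_\pm(X)\le f_\pm(Y)$ for matrices. To see this, use the representation (see the Appendix)
\beq
f_+(x)=\frac{4\Delta^2}{\pi W}\int_0^{\pi/2}\!d\theta\,\frac{x\cos^2\theta}{x+(2\Delta/W)^2\sin^2\theta}.
\label{rep}
\eeq
For $\kappa>0$ the function $x/(x+\kappa)=1-\kappa/(x+\kappa)$ is operator monotone, because inversion reverses the order of positive matrices. Hence so are $f_+$ and $f_-=f_++Wx$.

By Eq.~(\ref{pauli}), the last line of Eq.~(\ref{schwarz}) is then at most $e^\dagger[f_+({\sf n}_+)+f_-({\sf n}_-)]e$. Together with Eq.~(\ref{eMe}), this proves Eq.~(\ref{gap}).

The choice (\ref{f}) has a simple motivation. For small $x$ both functions behave as $\Delta\sqrt x$, which cancels the ultraviolet divergence of $1/g$ exactly. On the other hand $f_+$ never exceeds $\Delta^2/W$, so the filled Fermi sea contributes at order $\Delta^2$. With the symmetric choice $\Delta\sqrt x$ it would contribute at order $\Delta$, and the stability of the sea could not be shown.

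\subsection{Critical interaction strength}

For $z\ge0$ let
\beq
K(z)=\big(\sqrt z+\sqrt{z+W}\big)^{-2},
\eeq
which satisfies $1/(4K)+W^2K/4=z+W/2$. The square root in Eq.~(\ref{f}) is at most $x/(4K)+K(\Delta^2+W^2x/4)$, by the inequality of arithmetic and geometric means. Therefore
\begin{align}
f_+(x)&\le zx+\Delta^2K(z),\label{lin1}\\
f_-(x)&\le(z+W)x+\Delta^2K(z).\label{lin2}
\end{align}
Writing $-\Delta^2/g=\Delta^2/g-2\Delta^2/g$ and using Eq.~(\ref{gap}), we have
\beq
\frac{\langle\hat H_0\rangle}{V}\ge\frac{\Delta^2}{g}+\frac1V\sum_{\bp,s}\big[\epsilon_\bp n_{\bp s}-f_s(n_{\bp s})\big].
\label{functional}
\eeq

Now take any $\mu_+\ge0$ and write $[x]_+=\max(x,0)$. We apply Eq.~(\ref{lin1}) with $z=[\epsilon_\bp-\mu_+]_+$ and Eq.~(\ref{lin2}) with $z=\epsilon_\bp$. In the resulting bound on $\langle\hat H_0-\mu_+\hat N_++W\hat N_-\rangle$, the occupations survive only in the term $-\sum_\bp[\mu_+-\epsilon_\bp]_+n_{\bp+}$, where we use $n_{\bp+}\le1$. Since $V\Delta^2=g^2\langle\hat D\rangle$, we arrive at
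\beq
\hat H_0-\mu_+\hat N_++W\hat N_-\ge-\sum_\bp[\mu_+-\epsilon_\bp]_++\Phi\,g^2\hat D ,
\label{main}
\eeq
with
\beq
\Phi=\frac1g-\frac1V\sum_\bp\Big[K\big([\epsilon_\bp-\mu_+]_+\big)+K(\epsilon_\bp)\Big].
\eeq
We derived Eq.~(\ref{main}) for eigenvectors of the translations. Both sides commute with the translations, so it holds as an operator inequality on the whole Fock space. In particular it covers modulated and phase separated states.

For $\mu_+>0$, Eq.~(\ref{limit}) gives
\beq
\Phi\to\frac{m\sqrt{2m\mu_+}}{\pi^2}\,J\Big(\frac{W}{\mu_+}\Big)-\frac{m}{4\pi a_F},
\label{Philim}
\eeq
where (see the Appendix)
\begin{align}
J(\nu)={}&\frac{4\sqrt\nu}{15}+\frac14-\frac1{3\nu}\nonumber\\
&+\int_1^\infty\!dx\Big[\frac14-\frac{x^2}{(\sqrt{x^2-1}+\sqrt{x^2-1+\nu})^2}\Big].
\label{J}
\end{align}
We define
\beq
y_1(\nu)=\frac{2^{7/3}}{\pi}J(\nu).
\label{y1}
\eeq
This function is continuous and increases strictly from $-\infty$ to $+\infty$ on $\nu>0$. We call its inverse $\nu_1(y)$.

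Suppose $y<y_1(\nu)$, and pick $\nu'$ with $\nu_1(y)<\nu'<\nu$. Let $\mu_+$ again be the $N$-th level and set $W=\nu'\omega_P$. Then $E_{\rm pol}=(\mu_+-\omega_R)N-\sum_\bp[\mu_+-\epsilon_\bp]_+$. For every state with $\langle\hat N\rangle=N$, Eqs.~(\ref{zeeman}) and (\ref{main}) give
\beq
\langle\hat H\rangle-E_{\rm pol}\ge(2\omega_R-\mu_+-W)\langle\hat N_-\rangle+\Phi g^2\langle\hat D\rangle .
\label{stable}
\eeq
The first coefficient tends to $(\nu-\nu')\omega_P>0$, and $\Phi$ tends to $mk_F[y_1(\nu')-y]/(4\pi)>0$. A ground state must therefore have $\langle\hat N_-\rangle=0$.

Equations (\ref{chevy}) and (\ref{stable}) prove our main result. Fix $y$ and $\tilde\omega_R>2^{-1/3}$, and take $\ell$ small enough and $L$ large enough. Then:

i) if $y<y_1(\nu)$, every ground state of the interacting system is a ground state of the ideal polarized gas, and in the limit each flipped spin costs at least $[\nu-\nu_1(y)]\omega_P$, however many are flipped;

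ii) if $y>y_2(\nu)$, no ground state is fully polarized.

\noindent Consequently, in the limit,
\beq
y_1(\nu)\le y_c\le y_2(\nu).
\label{result}
\eeq

For $\tilde\omega_R\le2^{-1/3}$ the polarized phase is absent at every fixed $y$. Indeed, $y_2\to-\infty$ as $\nu\to0^+$, and lowering $\omega_R$ only favors flipped spins.

The phase in i) is also normal in its response to pairing. With $W=2\omega_R-\mu_+$, the left side of Eq.~(\ref{main}) is $\hat H-\mu\hat N$, where $\mu=\mu_+-\omega_R$. Add a source $-g\ell^3\sum_\br(\eta^*\hat P+\eta\hat P^\dagger)$ with any profile $\eta(\br)$. Completing the square shows that the grand potential drops by at most $\ell^3\sum_\br|\eta|^2/\Phi$. The static $s$-wave pair susceptibility is thus bounded at all wave vectors.

We now evaluate Eq.~(\ref{result}) in three regimes, using the properties of $J$ proved in the Appendix.

{\it BCS limit.} For $\nu\to0^+$ the two bounds have the same leading term, so
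\beq
y_c=-\frac{2^{7/3}}{3\pi\nu}+O\Big(\ln\frac1\nu\Big).
\label{weak}
\eeq
Equivalently, the critical Rabi frequency obeys $2\omega_R-\omega_P\simeq4\pi|a_F|n/m$. This is the shift expected from first order perturbation theory, here established against all competing states.

{\it Unitarity.} The integral (\ref{J}) is elementary at $\nu=1$, and $J(1)=0$ exactly. The square bracket in Eq.~(\ref{y2}) is still negative at $\nu=0.53$, where it equals about $-0.007$. The critical Rabi frequency at $y=0$ therefore satisfies
\beq
1.21\le\tilde\omega_R\le2^{2/3}\simeq1.59 .
\label{unitary}
\eeq
The Monte Carlo polaron energy $-0.615\,\omega_P$~\cite{diagmc,frank} corresponds to $\tilde\omega_R\simeq1.28$, inside this interval.

{\it BEC limit.} For $\tilde\omega_R\to\infty$,
\beq
0.96<\frac{32\sqrt2}{15\pi}\le\frac{y_c}{\sqrt{\tilde\omega_R}}\le1 .
\label{strong}
\eeq
This fixes $y_c$ within $4\%$ and excludes the law (\ref{old}).

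\subsection{Equation of state}

Equation (\ref{main}) also bounds the energy at fixed populations. Take $\mu_+$ at the Fermi level of $N$ atoms of type $+$, and any $W>\nu_1(y)\omega_P$. Adding any number of $-$ atoms then lowers the minimum of $\hat H_0$ by at most $W$ per added atom. In the limit, the energy per impurity is at least
\beq
-\nu_1(y)\,\omega_P .
\eeq
This equals $-\omega_P$ at unitarity and, by Eq.~(\ref{weak}), is asymptotically exact at weak coupling. For equal masses and in the present regularization, it extends the one-impurity estimate of Ref.~\cite{ms19} to any number of impurities, with an explicit constant.

For $a_F>0$ we may also take $\mu_+=0$. Then $\Phi\to8m\sqrt{2mW}/(15\pi^2)-m/(4\pi a_F)$, which is positive for $W>\gamma E_B$, with
\beq
\gamma=\frac{225\pi^2}{2048}<1.085 .
\eeq
Since $\hat H_0$ is symmetric in the two species, its lowest eigenvalue obeys, in the limit,
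\beq
E_0(N_+,N_-)\ge-\gamma E_B\min(N_+,N_-).
\label{cluster}
\eeq
Widely separated dimers and atoms show that $\gamma$ cannot be replaced by a number below one. The corresponding coefficient in Eq.~(\ref{goto}) is $1+|\zeta|$, which reaches $2$ at full polarization. Equation (\ref{cluster}) is the stronger bound whenever $|\zeta|\ge0.085$.

Combining Eqs.~(\ref{zeeman}), (\ref{bcs}) and (\ref{cluster}), a ground state satisfies $\gamma(1-\zeta)+\zeta\tilde\omega_R/y^2\ge1-y^{-3}$. For $y\ge1$ and $\tilde\omega_R<\gamma y^2$ this means
\beq
\zeta\le\frac{\gamma-1+y^{-3}}{\gamma-\tilde\omega_R/y^2}.
\eeq
Along the line (\ref{old}), where the criterion of Ref.~\cite{source} places the onset of the fully polarized state, the exact polarization is thus below $8\%$ at large $y$.

Finally we consider unitarity, where Eq.~(\ref{goto}) gives only $E_0\ge0$. By Eq.~(\ref{Philim}) and $J(1)=0$, every choice $W>\mu_+>0$ makes $\Phi$ positive in the limit. For $\zeta>0$ we choose $\mu_+=\zeta^{2/3}\omega_P$ and let $W\to\mu_+$. Equation (\ref{main}) becomes
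\beq
E_0/N\ge\tfrac35\,\omega_P\,\zeta^{5/3}.
\label{eos1}
\eeq
The energy of the unitary gas is therefore at least that of an ideal gas made of its $N_+-N_-$ excess atoms.

For small $\zeta$ a better bound follows from Eq.~(\ref{functional}) with $W\to0$, where $f_\pm=\Delta\sqrt x$. We use $\Delta\sqrt x\le w_\bp x+\Delta^2/(4w_\bp)$ with
\beq
w_\bp=\max(\epsilon_\bp,\epsilon_Q)-\alpha^2\epsilon_Q ,
\eeq
where $\epsilon_Q=Q^2/(2m)$ and $0<\alpha<1$. By Eq.~(\ref{limit}) with $C=1/(2w_\bp)$, the coefficient of $\Delta^2$ tends to
\beq
\frac{mQ}{2\pi^2}\Big[1-\frac1{3(1-\alpha^2)}-\alpha\,{\rm artanh}\,\alpha\Big].
\eeq
For $\alpha=0.62$ the two subtracted terms are smaller than $0.542$ and $0.450$. The coefficient is then positive, and the $\Delta^2$ term can be dropped. Using $n_{\bp s}\le1$ in what remains gives the operator inequality
\beq
\hat H_0\ge\alpha^2\epsilon_Q\hat N-2\sum_\bp[\epsilon_Q-\epsilon_\bp]_+ .
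\eeq
With $Q^3=\alpha^2k_F^3$ the right side, per particle, tends to $\frac35\omega_F\alpha^{10/3}$. The Bertsch parameter $\xi$, defined by $E_0/N=\frac35\xi\omega_F$ at $\zeta=0$, thus satisfies
\beq
\xi\ge0.62^{10/3}>\tfrac15 .
\label{bertsch}
\eeq
Its measured value is close to $0.37$~\cite{ku,frank}. We know of no earlier proof of an explicit positive lower bound.

\section{Conclusions}

We have derived an exact inequality between the contact and the two momentum distributions of a Fermi gas, Eq.~(\ref{gap}). It shows that a sufficiently strong Rabi coupling makes the ground state exactly the normal polarized Fermi sea, at every scattering length. The critical strength at which this phase ends lies between the explicit functions (\ref{y1}) and (\ref{y2}). It is determined to leading order in the BCS limit and within $4\%$ in the BEC limit. The same inequality gives the energy bounds (\ref{cluster}), (\ref{eos1}) and (\ref{bertsch}).

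We have not identified the phase above $y_c$. On the BCS side and near unitarity it is expected to be a partially polarized Fermi liquid~\cite{pilati,frank}, with a weak $p$-wave instability~\cite{bulgac}. The onset of $s$-wave superfluidity can therefore lie above $y_2$, and only the bound $y_1$ applies to that onset. A proof of superfluidity and rigorous bounds on the critical temperature are beyond the present method.

\section*{Appendix}

We first justify Eq.~(\ref{limit}). Each function $C(p)$ used in the text is bounded and piecewise continuous. Outside a fixed ball of radius $R$ it is smooth, equals $m/p^2+O(p^{-4})$, and has second derivatives of order $p^{-4}$. These properties hold uniformly when $\mu_+$ and $W$ vary near their limits.

The cubes of side $2\pi/L$ centered at the allowed momenta tile ${\cal B}$. Compare the sum with the integral over ${\cal B}$, cube by cube. For centers with $p>2R$ the linear Taylor term integrates to zero. The total error from these cubes is $O(L^{-2})\int_{p>R}d^3p\,p^{-4}$, uniformly in $\ell$. The other cubes give an ordinary Riemann sum on a bounded region, independent of $\ell$ once $\ell$ is small. By Eq.~(\ref{g}), the left side of Eq.~(\ref{limit}) thus equals
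\beq
-\frac{m}{4\pi a_F}+\int_{\cal B}\frac{d^3p}{(2\pi)^3}\Big[\frac m{p^2}-C(p)\Big]+o(1).
\eeq
The integrand is absolutely integrable on $\mathbb R^3$, and Eq.~(\ref{limit}) follows.

Equation (\ref{rep}) follows from the standard integral
\beq
\int_0^{\pi/2}\!\frac{\cos^2\theta\,d\theta}{x+T\sin^2\theta}=\frac{\pi}{2T}\Big(\sqrt{1+T/x}-1\Big)
\eeq
with $T=4\Delta^2/W^2$.

We turn to the function $J$. Let $K_\nu(z)=(\sqrt z+\sqrt{z+\nu})^{-2}$. Setting $p=x\sqrt{2m\mu_+}$ in Eq.~(\ref{limit}) gives Eq.~(\ref{Philim}) with
\begin{align}
J(\nu)={}&\int_0^\infty\!dx\,\big[\tfrac14-x^2K_\nu(x^2)\big]\nonumber\\
&+\int_0^\infty\!dx\,\big[\tfrac14-x^2K_\nu([x^2-1]_+)\big].
\label{Jsplit}
\end{align}
Both integrands increase with $\nu$. For $\sigma=\pm1$ define
\begin{align}
G_\sigma(x)={}&\frac x4-\frac{\sigma x^3}{3}-\frac{2x^5}{5}\nonumber\\
&+\frac25(x^2+\sigma)^{5/2}-\frac{2\sigma}{3}(x^2+\sigma)^{3/2}.
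\end{align}
Then $G_\sigma'=\frac14-x^2(\sqrt{x^2+\sigma}-x)^2$, and $G_\sigma\to0$ as $x\to\infty$. After rescaling $x$ by $\sqrt\nu$, the first integral in Eq.~(\ref{Jsplit}) is $-\sqrt\nu\,G_{+1}(0)=4\sqrt\nu/15$. The region $x<1$ of the second gives $1/4-1/(3\nu)$. This proves Eq.~(\ref{J}). For $\mu_+=0$ the first integral occurs twice, which gives the value of $\Phi$ used for Eq.~(\ref{cluster}).

At $\nu=1$ the integral in Eq.~(\ref{J}) equals $-G_{-1}(1)=-11/60$, so
\beq
J(1)=\frac4{15}+\frac14-\frac13-\frac{11}{60}=0 .
\eeq

For $\nu<1$ that integral is negative, by monotonicity. Since $K_\nu(z)\le1/(4z+\nu)$, it is bounded below by $-\int_1^\infty dx\,[4(x^2-1)+\nu]^{-1}$, which diverges only logarithmically as $\nu\to0$. Hence $J=-1/(3\nu)+O(\ln(1/\nu))$. Together with Eq.~(\ref{y2}) this gives Eq.~(\ref{weak}).

For $\nu\ge1$ we rescale $x$ by $\sqrt\nu$ in the second integral of Eq.~(\ref{Jsplit}) as well. Its integrand becomes $\frac14-x^2K_1([x^2-1/\nu]_+)$, whose modulus is at most a constant times $(1+x^2)^{-1}$. Dominated convergence gives $J(\nu)/\sqrt\nu\to8/15$ as $\nu\to\infty$. The square bracket in Eq.~(\ref{y2}), divided by $\sqrt\nu$, tends to $\pi/(4\sqrt2)$. With Eq.~(\ref{nu}), these two limits give Eq.~(\ref{strong}).

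\end{document}
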